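\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\nep}{\nabla_{\ep}}
\newcommand{\deb}{\rightharpoonup}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title[Membrane limits of finite viscoplasticity]{Wrinkling membrane models as limits of quasistatic evolutions in finite viscoplasticity}
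\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive two-dimensional evolution models from three-dimensional viscoplasticity with multiplicative decomposition, for a plate of thickness $\ep$ whose energy density is of order $\ep^{2\alpha-2}$ with $1\le\alpha<3$. For $\alpha=1$ and elastic energies that are convex in the Cauchy--Green tensor, quasistatic evolutions converge to a geometrically exact membrane model with finite plastic strains, in which compression is released by wrinkling. For $1<\alpha<3$, general energies, and clamped plates, the limit is a viscoplastic version of the relaxed F\"oppl model. Deformations preserve orientation, and neither hardening nor a plastic strain gradient is needed. The main tool is a cut-and-paste construction for thin bodies under the constraint $\det\nabla y>0$. It yields a pointwise Gronwall inequality for the oscillations of the plastic strain.
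\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the passage from three-dimensional finite plasticity to membrane theories. In elastostatics, the model that describes a plate of small thickness $\ep$ depends on the size of the energy. One finds nonlinear membranes \cite{LDR}, the relaxed F\"oppl theory \cite{CMM}, or bending and von K\'arm\'an theories \cite{FJM,FJM2}. Much less is known for evolution problems in plasticity. Plate models were obtained from linearized plasticity in \cite{LM,DM}. Building on \cite{MS} and on the static analysis in \cite{D1}, Davoli \cite{D2} started from the multiplicative model and treated energy densities of order $\ep^{2\alpha-2}$ with $\alpha\ge3$. Neukamm and Richter \cite{NR} reached the bending regime for rods with the help of strain gradient terms. In these derivations from finite plasticity the deformation gradients are compact, and the plastic strain is linearized in the limit.

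The condition $\alpha\ge3$ confines the strains to the order $\ep^2$. A sheet made of a given material, and loaded up to yielding, leaves this range as soon as it is thin enough. It then carries loads by stretching, avoids compression by wrinkling, and may undergo large plastic strains. Here we study the complementary range $1\le\alpha<3$ for a rate-dependent flow rule.

We rescale the plate to $\Omega=\omega\times(-\frac12,\frac12)$ and write $\nep y=(\nabla'y\,|\,\frac1\ep\partial_3y)$. The deformation gradient is decomposed as $\nep y=F_{el}P$, with $P\in SL(3)$ \cite{Lee}. The elastic energy density $W$ is infinite unless $\det F_{el}>0$. A quasistatic evolution is described by two conditions:
\begin{itemize}
\item[(qs1)] \emph{equilibrium:} at each time, $y(t)$ minimizes $\int_\Omega W(\nep y\,P(t)^{-1})\,dx$ minus the work of the loads, subject to the boundary conditions;
\item[(qs2)] \emph{flow rule:} $\dot PP^{-1}$ is a given bounded Lipschitz function of $P$ and of the deviator of the Mandel stress $\Sigma=F_{el}^TDW(F_{el})$.
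\end{itemize}
This is a model of the type studied in \cite{MRS}, without the term in $\nabla P$ on which the existence theories of \cite{MM,MRS} rely. We allow a vanishing tolerance in (qs1) and a vanishing delay in (qs2). The results therefore apply both to exact solutions and to a time-discrete scheme that can always be carried out. No relation between time step and thickness is required.

Our main result, Theorem~\ref{main}, concerns $\alpha=1$. Write $W(FP^{-1})=\Psi(F^TF,P)$, and assume that $\Psi$ is convex in its first argument, in the sense of Section~\ref{prel}. We prove that, along a subsequence, the plastic strains and the Cauchy--Green tensors $(\nep y)^T\nep y$ converge strongly and uniformly in time. The limits $P$ and $C$ do not depend on $x_3$. Together with a deformation $y$ of $\omega$, they solve
\begin{equation}\label{system}
\left\{\begin{aligned}
&-\dive'(\nabla'y\,S')=f,\qquad S=2D_C\Psi(C,P),\qquad Se_3=0,\\
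&S'\ge0,\qquad M:=C'-(\nabla'y)^T\nabla'y\ge0,\qquad S'M=0,\\
&\dot PP^{-1}=V\big(\dev(P^{-T}CSP^T),P-Id\big).
\end{aligned}\right.
\end{equation}
The tensor $M$ measures the length stored in wrinkles. The first two lines are the tension field theory of Pipkin \cite{Pip}, while the third is the three-dimensional flow rule, with no linearization. To our knowledge, this is the first dimension reduction result for an evolution problem in which the multiplicative decomposition survives in the limit. It also gives global existence for \eqref{system}.

The second result, Theorem~\ref{foppl}, covers all $1<\alpha<3$ for plates clamped along the whole lateral boundary. No convexity of $W$ is needed there. The limit is a viscoplastic counterpart of the model of Conti, Maggi, and M\"uller \cite{CMM}. Its strain, stress, and plastic strain are unique.

We point out what is not proved. The rate-independent flow rule of \cite{D2} is not covered, since our estimates depend on the Lipschitz constant of $V$. We do not treat the bending theories that arise for $2\le\alpha<3$ under weaker boundary conditions. As in \cite{D2}, global injectivity is not imposed.

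\smallskip
The main difficulty is that nothing in the model makes $P$ compact. Static relaxation results under the determinant constraint \cite{BB,AHM,NPP} do not exclude that small oscillations of $P$ grow in time. By convexity, the oscillations of the strain are bounded by those of $P$. At finite strains, however, this bound carries a weight comparable to the energy density. The weight is only integrable, so a Gronwall argument in $L^2(\Omega)$ fails. We prove instead a differential inequality for the variance of $P$ at almost every point of $\omega$, where integrability of the weight in time is enough. Equations for defect measures have been used in this way in fluid mechanics \cite{Lions,Mas}.

Such a pointwise inequality requires comparing a minimizer with competitors that differ from it only over a small disc. This is the second difficulty: the usual cut-off argument destroys the condition $\det\nep y>0$. We get around it by using the free faces of the plate. We squeeze the given deformation onto one horizontal slice, join that slice to the new map in two dimensions, and then restore the thickness (Proposition~\ref{replace}). The degenerate layers have finite energy, provided the energy blows up mildly under compression, for instance logarithmically. The idea of averaging over a family of inner compositions is borrowed from \cite{CD}.

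\smallskip
Section~\ref{prel} contains the assumptions, and Section~\ref{comp} the construction of competitors. The evolution problems and the main results are stated in Section~\ref{quas}, and the proofs are given in Section~\ref{pquas}. Section~\ref{appr} deals with time-discrete evolutions.

\smallskip
\noindent\textbf{Notation.} We set $I=(-\frac12,\frac12)$, $x=(x',x_3)$, and $\av g=\int_Ig\,dx_3$. Functions on $\omega$ are identified with functions on $\Omega$ that are independent of $x_3$. For $A\in\M^{3\times3}$, $A'$ is the upper left $2\times2$ block. The space of trace-free matrices is $\M_0$, and $\dev$ is the projection onto it. Symmetric matrices are ordered as quadratic forms. The parameter $\ep$ runs along a sequence tending to zero, and $c$ denotes constants independent of $\ep$ and of time.

\section{Preliminaries and setting of the problem}\label{prel}

Let $\omega\subset\R^2$ be a bounded connected Lipschitz domain, let $\Omega=\omega\times I$, and let
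$$1\le\alpha<3,\qquad \delta:=\ep^{\alpha-1}.$$

\noindent\textbf{Properties of the elastic energy.}
We always assume that $W(F)=+\infty$ if $\det F\le0$. For $\alpha=1$ we require the following.
\begin{itemize}
\item[(H1)] $W(F)=\Phi(F^TF)+U(\det F)$ if $\det F>0$.
\item[(H2)] $\Phi$ is of class $C^2$ on $\{C\ge0\}$. There are $q>1$ and $c_1,c_2>0$ such that
$$c_1(1+|C|)^{q-2}|A|^2\le D^2\Phi(C)A:A\le c_2(1+|C|)^{q-2}|A|^2\qquad\text{for all }A\in\M^{3\times3}_{sym}.$$
\item[(H3)] $U\in C^1(0,+\infty)$ is nonincreasing, $U(0^+)=+\infty$, and $\Theta(C):=U(\sqrt{\det C})$ is convex on $\{C>0\}$.
\item[(H4)] There is $\beta\in(0,1)$ such that $U^+(\theta s)\le c_2\theta^{-\beta}(1+U^+(s))$ for $s>0$ and $0<\theta\le1$.
\end{itemize}
We set $\Theta=+\infty$ outside $\{C>0\}$. Then $\Theta$ is convex and lower semicontinuous.

For $1<\alpha<3$ we replace (H1)--(H4) by the usual assumption:
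\begin{itemize}
\item[(H5)] $W$ is frame-indifferent, of class $C^1$ on $\{\det F>0\}$, and of class $C^2$ near $Id$. Moreover, $W(Id)=0$ and $W(F)\ge c_1\dist^2(F,SO(3))$.
\end{itemize}
In this case we put $\C=D^2W(Id)$ and $Q(F)=\frac12\C F:F$. The form $Q$ depends only on $\sym F$ and is positive definite on symmetric matrices.

\begin{oss}
Let $\mathbb A$ be a positive definite elasticity tensor and let $\mu>0$. The energy
$$W(F)=\tfrac18\mathbb A(F^TF-Id):(F^TF-Id)+\tfrac\mu2(|F|^2-3)-\mu\log\det F$$
satisfies (H1)--(H5) with $q=2$. On symmetric matrices $\C=\mathbb A+2\mu\,\mathrm{id}$, so every elasticity tensor, isotropic or not, occurs in this class.
\end{oss}

\noindent\textbf{Flow rule.}
Let $V:\M_0\times\M^{3\times3}\to\M_0$ be bounded and Lipschitz continuous. The flow rule is
$$\dot PP^{-1}=V_\ep(\dev\Sigma,P),\qquad V_\ep(\sigma,P):=\delta\,V\Big(\frac\sigma\delta,\frac{P-Id}\delta\Big).$$
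Thus the yield stress is of order $\delta$, as in \cite{D2}. For $\alpha=1$ the material does not depend on $\ep$. The model case is Perzyna's law \cite{Per} with an arbitrarily large maximal rate $\kappa$:
$$V(\sigma,p)=\min\Big\{\frac{(|X|-\sigma_Y)^+}{\nu_0},\kappa\Big\}\frac X{|X|},\qquad X=\sigma-B(p).$$
Here $\nu_0>0$ is the viscosity and $B$ is a Lipschitz back stress with values in $\M_0$, possibly zero. We do not require the flow rule to be associative.

\smallskip
\noindent\textbf{Boundary data, loads, and initial data.}
For $\alpha=1$, let $\gamma_d$ be the closure of a nonempty relatively open subset of $\partial\omega$. Let $\phi,b\in C([0,T];C^1(\overline\omega;\R^3))$ satisfy $\det(\nabla'\phi\,|\,b)>0$ on $[0,T]\times\overline\omega$, and let $f\in C([0,T];L^2(\omega;\R^3))$. We define
\begin{align*}
\cA_\ep(t)&:=\{y\in W^{1,2}(\Omega;\R^3):\ y=\phi(t)+\ep x_3b(t)\text{ on }\gamma_d\times I\},\\
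\cE_\ep(t,y,P)&:=\int_\Omega\big(W(\nep y\,P^{-1})-f(t)\cdot y\big)\,dx.
\end{align*}
For $1<\alpha<3$, let $u^0\in C([0,T];C^1(\overline\omega;\R^2))$ and $f\in C([0,T];L^2(\omega))$. We define
\begin{align*}
\cA_\ep(t)&:=\{y\in W^{1,2}(\Omega;\R^3):\ y=(x'+\delta u^0(t),\ep x_3)\text{ on }\partial\omega\times I\},\\
\cE_\ep(t,y,P)&:=\int_\Omega\big(W(\nep y\,P^{-1})-\delta^{3/2}f(t)y_3\big)\,dx.
\end{align*}
In both cases the initial data $P^\ep_0\in L^\infty(\Omega;SL(3))$ are such that
\begin{equation}\label{init}
\frac{P^\ep_0-Id}\delta\ \text{ is bounded in }L^\infty(\Omega)\text{ and converges in }L^2(\Omega)\text{ to some }p_0=p_0(x').
\end{equation}
Since $V$ is bounded and trace-free, all plastic strains considered below take values in $SL(3)$ and satisfy
\begin{equation}\label{Pbound}
\|P^\ep(t)-Id\|_{L^\infty}+\|\dot P^\ep(t)\|_{L^\infty}\le c\,\delta.
\end{equation}
For $\alpha=1$ we fix a compact set $K\subset SL(3)$ that contains all their values, as well as those of the solutions of the reduced flow rule.

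\smallskip
\noindent\textbf{Some estimates for $\alpha=1$.}
For $C,\bar C\ge0$ and $P\in K$ we write $C_{el}=P^{-T}CP^{-1}$ and
\begin{gather*}
\Phi_P(C):=\Phi(C_{el}),\qquad \Psi(C,P):=\Phi_P(C)+\Theta(C),\\
G(C,P):=V\big(2\dev(C_{el}D\Phi(C_{el})),P-Id\big)P,\qquad
\rho(C,\bar C):=(1+|C|+|\bar C|)^{q-2}|C-\bar C|^2.
\end{gather*}
If $\det F>0$, then $W(FP^{-1})=\Psi(F^TF,P)$. Since $U$ contributes only a pressure to $\Sigma$, the flow rule reads $\dot P=G(F^TF,P)$. We also set
$$e(F):=1+|F|^{2q}+U^+(\det F),$$
with $e(F)=+\infty$ if $\det F\le0$. By (H3) and (H4), $U^+(s)\le c(1+s^{-\beta})$.

\begin{lem}
There is $c_0>0$ such that, for $C,\bar C\ge0$, $P,\bar P\in K$, and $\lambda>0$,
\begin{gather}
c^{-1}e(F)-c\le W(FP^{-1})\le c\,e(F),\qquad\Psi(C,P)\ge-c,\label{growth}\\
\Phi_P(C)\ge\Phi_P(\bar C)+D\Phi_P(\bar C):(C-\bar C)+c_0\rho(C,\bar C),\label{convex}\\
|D\Phi_P(\bar C)-D\Phi_{\bar P}(\bar C)|\,|C-\bar C|\le\lambda\rho(C,\bar C)+c_\lambda(1+|\bar C|)^q|P-\bar P|^2.\label{mixed}
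\end{gather}
Moreover, if $|P-\bar P|\le r\le2\operatorname{diam}K$, then
\begin{equation}\label{flowest}
r\,|G(C,P)-G(\bar C,\bar P)|\le c\big(\rho(C,\bar C)+(1+|\bar C|)^qr^2\big).
\end{equation}
\end{lem}

\begin{proof}
By (H2), $\Phi$ grows like $|C|^q$, while $\Theta$ has an affine minorant. This gives \eqref{growth}. For nonnegative matrices norm and trace are comparable. Hence, on the middle half of the segment from $\bar C$ to $C$, the norm is comparable to $|C|+|\bar C|$, and \eqref{convex} follows from Taylor's formula.

Put $a=1+|\bar C|$ and $s=|C-\bar C|/a$. Then $\rho(C,\bar C)$ is comparable to $a^q(1+s)^{q-2}s^2$. By (H2), the left-hand side of \eqref{mixed} is at most $c\,a^qs|P-\bar P|$. Since $q>1$ and $K$ is bounded, this is at most $\lambda\rho$ for $s\ge s_0(\lambda)$. For $s\le s_0(\lambda)$ we use Young's inequality.

The derivative of $C\mapsto CD\Phi(C)$ is bounded by $c(1+|C|)^{q-1}$. Therefore the left-hand side of \eqref{flowest} is at most $c\,a^q\big((1+s)^{q-1}sr+r^2\big)$. We conclude by distinguishing $s\ge1$ from $s\le1$.
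\end{proof}

\section{Construction of competitors}\label{comp}

In this section $\alpha=1$. We call $(y,C)\in W^{1,2q}(\omega;\R^3)\times L^q(\omega;\M^{3\times3}_{sym})$ an \emph{admissible pair} if
$$C'\ge(\nabla'y)^T\nabla'y\quad\text{a.e. in }\omega,\qquad\Theta(C)\in L^1(\omega).$$
Admissible pairs form a convex set. Since $2q>2$, the map $y$ is continuous on $\overline\omega$.

The first lemma turns an arbitrary two-dimensional map into an orientation-preserving deformation of the plate.

\begin{lem}\label{thick}
Let $D\subset\omega$ be open, let $d=\dist(\cdot,\partial D)$, and let $Y\in W^{1,2q}(D;\R^3)$. There is $z\in W^{1,2q}(\R^2\times I;\R^3)$, vanishing outside $D\times I$, such that
$$\int_{D\times I}\big(e(\nep(Y+z))+|z|^{2q}\big)\,dx\le c\int_D\big(1+|\nabla'Y|^{2q}+\ep^\beta d^{-\beta}\big)\,dx'.$$
The constant $c$ does not depend on $D$, $Y$, or $\ep\in(0,1)$.
\end{lem}

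\begin{proof}
Join the centre of each Whitney square of $D$ to all the vertices of Whitney squares that lie on its boundary. This gives a locally finite triangulation of $D$ with finitely many shapes. The diameter of each triangle $T$ is comparable to $d$ on $T$. Let $Y_0$ be the continuous piecewise affine map whose value at each vertex is the mean of $Y$ over the adjacent triangles. Poincar\'e's inequality gives, as in \cite{Cl},
\begin{equation}\label{clement}
\int_D\big(|\nabla'Y_0|^{2q}+d^{-2q}|Y_0-Y|^{2q}\big)\,dx'\le c\int_D|\nabla'Y|^{2q}\,dx'.
\end{equation}

We obtain $Y_1$ from $Y_0$ by adding $d(N)\xi_N$ to the value at each vertex $N$. Here the $\xi_N$ are independent random vectors, uniformly distributed in the unit ball of $\R^3$. On each triangle, $\nabla'Y_1-\nabla'Y_0$ is a bounded random matrix whose law has a bounded density in $\M^{3\times2}$, with uniform bounds. Write
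$$J:=|\partial_1Y_1\times\partial_2Y_1|=|\partial_1Y_1|\,\dist(\partial_2Y_1,\R\,\partial_1Y_1).$$
The distance from a point or from a line, raised to the power $-\beta$, has uniformly bounded integral on balls of $\R^3$ of a fixed radius. Hence the expectation of $J^{-\beta}$ is at most $c$ on each triangle.

On $T$ set $m=\min\{1,\dist(\cdot,\partial T)/\ep\}$. Since $\beta<1$, we have $\int_Tm^{-\beta}\le c\int_T(1+\ep^\beta d^{-\beta})$. We may therefore fix the $\xi_N$ so that $J>0$ on every triangle and
$$\int_D(mJ)^{-\beta}\,dx'\le c\int_D(1+\ep^\beta d^{-\beta})\,dx'.$$
Let $n=J^{-1}\partial_1Y_1\times\partial_2Y_1$ and $z=Y_1-Y+\ep x_3mn$. As $m$ vanishes on the edges, $Y+z$ is continuous across them. Moreover,
$$\nep(Y+z)=(\nabla'Y_1+\ep x_3\,n\otimes\nabla'm\ |\ mn),\qquad\det\nep(Y+z)=mJ,\qquad\ep|\nabla'm|\le1.$$
Finally, $|z|\le|Y_0-Y|+cd$. The estimate now follows from \eqref{clement}. Since $z/d\in L^{2q}$, the extension of $z$ by zero belongs to $W^{1,2q}$.
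\end{proof}

The second lemma realizes an admissible pair by wrinkles, following the construction of Pipkin \cite{Pip}. We put $\Delta(C_1,C_2)=\sup_{P\in K}|\Psi(C_1,P)-\Psi(C_2,P)|$.

\begin{lem}\label{wrinkle}
Let $(y,C)$ be an admissible pair, let $A\subset\omega$ be open, and let $\eta>0$. There are $Y\in W^{1,2q}(\omega;\R^3)$, finitely many disjoint closed discs $T_j\subset A$, and matrices $F_j$ with $\det F_j>0$, with the following properties. The map $Y-y$ has compact support in $A$, we have $\nabla'Y=(F_je_1|F_je_2)$ on $T_j$, and
\begin{equation}\label{wrest}
\int_\omega|Y-y|^{2q}+\int_{A\setminus\bigcup T_j}(1+|\nabla'Y|^{2q})+\sum_j\int_{T_j}\Delta(F_j^TF_j,C)\le\eta.
\end{equation}
\end{lem}

\begin{proof}
For a.e. $x_0\in A$, the matrices $F=\nabla'y(x_0)$ and $C_0=C(x_0)$ satisfy $C_0>0$ and $C_0'\ge F^TF$. In addition, as $r\to0$, the maps $y_r(\xi)=(y(x_0+r\xi)-y(x_0))/r$ converge to $F\xi$ in $W^{1,2q}(B_1)$, and the mean of $\Delta(C_0,C)$ over $B_r(x_0)$ tends to zero. Fix such a point and $\kappa>0$.

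Write $C_0'-F^TF=m_1\otimes m_1+m_2\otimes m_2$. Let $n$ be a unit vector orthogonal to the range of $F$. The matrices $F\pm n\otimes m_1$ are rank-one connected and have mean $F$. Both have Gram matrix $F^TF+m_1\otimes m_1$. Repeating this step with $m_2$, we get a second-order laminate with barycentre $F$, supported on matrices with Gram matrix $C_0'$. Each of them consists of the first two columns of $R\sqrt{C_0}$ for some $R\in SO(3)$.

The standard lamination construction now gives a Lipschitz map $\psi$ with compact support in $B_1$, and finitely many disjoint closed discs in $B_1$. On each disc, $F+\nabla'\psi$ is one of these matrices. The integral of $1+|F+\nabla'\psi|^{2q}$ over the rest of $B_1$ is less than $\kappa$.

Let $\chi\in C_c^\infty(B_1)$ equal $1$ on the discs. The map $\chi F\xi+(1-\chi)y_r+\psi$ equals $y_r$ near $\partial B_1$ and $F\xi+\psi$ on the discs. It converges to $F\xi+\psi$ in $W^{1,2q}$. Scaling back, we obtain the lemma with $A=B_r(x_0)$ and $\eta=2\kappa r^2$, for all small $r$.

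By Vitali's theorem, finitely many disjoint discs $B_r(x_0)$ of this kind cover $A$ up to a set on which $1+|\nabla'y|^{2q}$ has integral less than $\eta/2$. It suffices to take $\kappa=\eta/(4|\omega|)$.
\end{proof}

We can now replace a given sequence over a part of $\omega$, leaving it unchanged elsewhere.

\begin{prop}\label{replace}
Let $Z\subset\overline\omega$ be closed and nonempty, and set $A=\omega\setminus Z$ and $\zeta=\dist(\cdot,Z)$. Let $y^\ep\in W^{1,2q}(\Omega;\R^3)$ converge in $L^{2q}$ to $y\in W^{1,2q}(\omega;\R^3)$. Assume that the measures $\mu_\ep=\av{e(\nep y^\ep)}\,dx'$ on $\omega$ are bounded and that
\begin{equation}\label{noconc}
\lim_{w\to0}\limsup_{\ep\to0}\mu_\ep(\{0<\zeta<w\})=0.
\end{equation}
Let $(\hat y,\hat C)$ be an admissible pair with $\hat y=y$ on $Z$. Then there are $\hat y^\ep\in W^{1,2q}(\Omega;\R^3)$, each equal to $y^\ep$ in a neighbourhood of $Z\times I$, such that $\hat y^\ep\to\hat y$ in $L^{2q}$ and
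\begin{equation}\label{limsup}
\limsup_{\ep\to0}\ \sup_{P\in L^\infty(\Omega;K)}\int_{A\times I}\big(W(\nep\hat y^\ep P^{-1})-\Psi(\hat C,P)\big)\,dx\le0.
\end{equation}
\end{prop}

\begin{proof}
By a diagonal argument, it is enough to fix $\eta>0$ and prove the assertions with errors at most $c\eta$.

\emph{Step 1: The inner map.} Let $Y$, $T_j$, $F_j$ be given by Lemma~\ref{wrinkle} for $(\hat y,\hat C)$. The map $Y-y$ is continuous and vanishes on $Z$. Its componentwise truncations at the levels $\pm1/k$ tend to zero in $W^{1,2q}$, and they coincide with $Y-y$ near $Z$. We subtract from $Y$ such a truncation, multiplied by a fixed cut-off function that equals $1$ near $Z$ and $0$ on the discs. For large $k$, estimate \eqref{wrest} still holds with $2\eta$, and now $Y=y$ near $Z$.

Choose $w>0$ so small that $Y=y$ on $\{\zeta\le3w\}$, that this set does not meet the discs, and that the strip $S=\omega\cap\{0<\zeta<3w\}$ satisfies $\limsup_\ep\mu_\ep(S)\le\eta$. Let $\ep<w$.

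\emph{Step 2: Squeezing onto a slice.} For $(a,s)\in(0,w)\times I$ define
$$\theta:=\min\Big\{1,\frac{(a+w-\zeta)^+}w\Big\},\qquad\tilde y(x):=y^\ep\big(x',(1-\theta(x'))s+\theta(x')x_3\big).$$
Then $\tilde y=y^\ep$ where $\zeta\le a$, and $\tilde y=Y_s:=y^\ep(\cdot,s)$ where $\zeta\ge a+w$. For $g\ge0$ and $\theta\in[0,1]$ we have
\begin{equation}\label{avg}
\int_I\int_Ig((1-\theta)s+\theta x_3)\,ds\,dx_3\le2\int_Ig.
\end{equation}
Indeed, one integrates first in the variable whose coefficient is at least $\frac12$. Approximating $y^\ep$ by smooth maps and using \eqref{avg}, we see that $\tilde y\in W^{1,2q}(\Omega)$ for a.e. $(a,s)$, with
$$\nep\tilde y=\nep y^\ep\big(x',(1-\theta)s+\theta x_3\big)\begin{pmatrix}Id&0\\ \ep(x_3-s)(\nabla'\theta)^T&\theta\end{pmatrix}.$$
The last matrix is bounded and has determinant $\theta$. By (H4), where $\theta>0$ it increases $e$ at most by the factor $c\theta^{-\beta}$. For each $x'$, the mean over $a$ of $\theta^{-\beta}1_{\{\theta>0\}}$ is at most $c$. Let $\mathbf E$ denote the mean over $(a,s)$. By \eqref{avg},
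\begin{equation}\label{pinch}
\mathbf E\int_{\{0<\zeta<a+w\}\times I}e(\nep\tilde y)\le c\mu_\ep(S),\qquad
\mathbf E\int_\Omega|\tilde y-y|^{2q}\le2\int_\Omega|y^\ep-y|^{2q}.
\end{equation}

\emph{Step 3: Joining the two maps.} Let $\chi$ be a cut-off function with $\chi=1$ on $\{\zeta\le2w\}$, $\chi=0$ on $\{\zeta\ge3w\}$, and $|\nabla'\chi|\le1/w$. Set
$$Y^\ep:=\chi Y_s+(1-\chi)Y,\qquad D:=\big(\omega\cap\{\zeta>a+w\}\big)\setminus\textstyle\bigcup_jT_j.$$
Since $Y=y$ on $S$,
\begin{equation}\label{join}
\mathbf E\int_D(1+|\nabla'Y^\ep|^{2q})\le c\eta+c\mu_\ep(S)+cw^{-2q}\int_\Omega|y^\ep-y|^{2q}.
\end{equation}
On $D$, the distance from $\partial D$ is at least the minimum of $\zeta-a-w$, $\dist(\cdot,\partial\omega)$, and $\dist(\cdot,\bigcup_j\partial T_j)$. Hence $\mathbf E\int_D\dist(\cdot,\partial D)^{-\beta}$ is finite and independent of $\ep$. Let $z$ be given by Lemma~\ref{thick} for $Y^\ep$ on $D$, and let $m_j=\min\{1,\dist(\cdot,\R^2\setminus T_j)/\ep\}$. We define
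$$\hat y^\ep:=\tilde y+(Y^\ep-Y_s)+z+\ep x_3\sum_jm_jF_je_3\ \in W^{1,2q}(\Omega;\R^3).$$
This map equals $\tilde y$ over $\{\zeta\le a+w\}$, $Y^\ep+z$ over $D$, and $Y+\ep x_3m_jF_je_3$ over $T_j$. By \eqref{pinch}, \eqref{join}, and Lemma~\ref{thick}, we can choose $(a,s)$, depending on $\ep$, so that
$$\int_{(A\setminus\bigcup T_j)\times I}e(\nep\hat y^\ep)+\int_\Omega|\hat y^\ep-\hat y|^{2q}\le c\eta+o(1).$$

Over $T_j$ we have $\nep\hat y^\ep=F_j$, except in a boundary layer of width $\ep$. In that layer $\nep\hat y^\ep$ is bounded and has determinant $m_j\det F_j$, so the integral of $e$ over it is $O(\ep)$. By \eqref{growth}, the integrand in \eqref{limsup} is everywhere at most $c\,e(\nep\hat y^\ep)$. Where $\nep\hat y^\ep=F_j$, it is at most $\Delta(F_j^TF_j,\hat C)$. The conclusion follows from \eqref{wrest}.
\end{proof}

\section{The quasistatic evolution problem}\label{quas}

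\begin{defin}\label{defevol}
Let $\tau_\ep,\eta_\ep\ge0$. An \emph{$\ep$-quasistatic evolution} with delay $\tau_\ep$ and tolerance $\eta_\ep$ consists of three maps: a measurable $s_\ep:[0,T]\to[0,T]$ with $t-\tau_\ep\le s_\ep(t)\le t$, a measurable $y^\ep:[0,T]\to W^{1,2}(\Omega;\R^3)$, and a Lipschitz $P^\ep:[0,T]\to L^\infty(\Omega;SL(3))$. With $\tilde P^\ep(t):=P^\ep(s_\ep(t))$, we require:
\begin{itemize}
\item[(qs1)] for every $t$, $y^\ep(t)\in\cA_\ep(s_\ep(t))$ and
$$\cE_\ep(s_\ep(t),y^\ep(t),\tilde P^\ep(t))\le\inf_{y\in\cA_\ep(s_\ep(t))}\cE_\ep(s_\ep(t),y,\tilde P^\ep(t))+\delta^2\eta_\ep;$$
\item[(qs2)] $P^\ep(0)=P^\ep_0$ and, a.e. in $(0,T)\times\Omega$,
$$\dot P^\ep=V_\ep(\dev\Sigma^\ep,\tilde P^\ep)P^\ep,\qquad\Sigma^\ep:=F_{el}^TDW(F_{el}),\qquad F_{el}:=\nep y^\ep(\tilde P^\ep)^{-1}.$$
\end{itemize}
We write $C^\ep:=(\nep y^\ep)^T\nep y^\ep$.
\end{defin}

Exact solutions correspond to $\tau_\ep=\eta_\ep=0$. Section~\ref{appr} provides evolutions for all positive values of these parameters.

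For $\alpha=1$, let $\cA(t)$ be the set of admissible pairs $(y,C)$ with $y=\phi(t)$ on $\gamma_d$, and let
$$\cE(t,y,C,P):=\int_\omega\big(\Psi(C,P)-f(t)\cdot y\big)\,dx'.$$
This functional is convex in $(y,C)$ and strictly convex in $C$. Hence all its minimizers over $\cA(t)$ have the same $C$.

\begin{defin}
For $\alpha=1$, a \emph{reduced quasistatic evolution} is a map $t\mapsto(y(t),C(t),P(t))$, with $C\in C([0,T];L^q(\omega))$ and $P$ Lipschitz with values in $L^\infty(\omega;SL(3))$, such that:
\begin{itemize}
\item[(r1)] for every $t$, $(y(t),C(t))$ minimizes $\cE(t,\cdot,\cdot,P(t))$ over $\cA(t)$;
\item[(r2)] $P(0)=Id+p_0$ and $\dot P=G(C,P)$ a.e. in $(0,T)\times\omega$.
\end{itemize}
\end{defin}

\begin{oss}
A reduced evolution solves \eqref{system}. Indeed, by (r1), at a.e. point $C$ minimizes $\Psi(\cdot,P)$ under the constraint $C'\ge F^TF$, where $F=\nabla'y$. Varying the third row and column gives $Se_3=0$. Adding nonnegative matrices to $C'$ gives $S'\ge0$. Subtracting small multiples of $M$ then gives $S'M=0$.

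The minimum value $W_m(F,P)$ is convex in $F$ and has growth $2q$. It is touched from above at $F$ by the differentiable function obtained by replacing $C'$ with $M+\tilde F^T\tilde F$. Hence it is differentiable, with $D_FW_m=FS'$. The first equation in \eqref{system} is the Euler--Lagrange equation of $\int_\omega(W_m(\nabla'y,P)-f\cdot y)$. The deformation $y$ need not be unique where the membrane is slack.
\end{oss}

\begin{teo}\label{main}
Let $\alpha=1$, and assume {\rm(H1)--(H4)} and \eqref{init}. Let $(y^\ep,P^\ep)$ be $\ep$-quasistatic evolutions with $\tau_\ep\to0$ and $\eta_\ep\to0$. Then there are a subsequence, independent of $t$, and a reduced quasistatic evolution $(y,C,P)$ such that
$$\sup_{t\in[0,T]}\Big(\|P^\ep(t)-P(t)\|_{L^2(\Omega)}+\|C^\ep(t)-C(t)\|_{L^q(\Omega)}\Big)\to0.$$
For every $t$, the energies in {\rm(qs1)} converge to $\cE(t,y(t),C(t),P(t))$. The sequence $y^\ep(t)$ is bounded in $W^{1,2q}(\Omega;\R^3)$, and each of its weak limit points is an admissible choice for $y(t)$ in {\rm(r1)}.

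If some reduced evolution satisfies $\int_0^T\|C(t)\|^q_{L^\infty}\,dt<+\infty$, then $C$ and $P$ are unique, and the whole sequence converges.
\end{teo}

We turn to $1<\alpha<3$. Consider the pairs $(E,v)\in L^2(\omega;\M^{3\times3}_{sym})\times L^2(\omega)$ such that $v$ is Lipschitz, $v=0$ on $\partial\omega$, and
\begin{equation}\label{cone}
E'\ge\sym\nabla'u+\tfrac12\nabla'v\otimes\nabla'v\qquad\text{for some Lipschitz $u$ with }u=u^0(t)\text{ on }\partial\omega.
\end{equation}
Let $\cB(t)$ be the closure of this set in $L^2\times L^2$. It is convex, and it is the translate of a fixed set by $\sym\nabla'u^0(t)$. Taking traces in \eqref{cone}, we see that its elements satisfy $v\in W^{1,2}_0(\omega)$ and
\begin{equation}\label{vbound}
\int_\omega|\nabla'v|^2\le2\int_\omega(\tr E'-\dive'u^0(t)).
\end{equation}
Hence, for each $p\in L^2(\omega;\M^{3\times3})$, the problem
\begin{equation}\label{minfop}
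\min_{(E,v)\in\cB(t)}\int_\omega\big(Q(E-p)-f(t)v\big)\,dx'
\end{equation}
has a solution. The strain $E=E(t,p)$ is unique. With $\sigma=\C(E-p)$, the solutions are characterized by
\begin{equation}\label{VI}
\int_\omega\sigma:(\hat E-E)\ge\int_\omega f(t)(\hat v-v)\qquad\text{for all }(\hat E,\hat v)\in\cB(t).
\end{equation}
In particular, $\sigma e_3=0$, $\sigma'\ge0$, and $\dive'\sigma'=0$.

Adding the inequalities \eqref{VI} for two sets of data shows that $E(t,p)$ is Lipschitz in $p$, uniformly in $t$, and continuous in $t$. For the latter, one first subtracts $\sym\nabla'u^0$ and uses \eqref{vbound}. By the Picard--Lindel\"of theorem in $L^2$, the problem
\begin{equation}\label{odefop}
\dot p=V(\dev\sigma,p),\qquad\sigma=\C(E(t,p)-p),\qquad p(0)=p_0,
\end{equation}
has a unique solution on $[0,T]$. It is bounded in $L^\infty$, because $V$ and $p_0$ are bounded.

\begin{teo}\label{foppl}
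Let $1<\alpha<3$, and assume {\rm(H5)} and \eqref{init}. Let $(y^\ep,P^\ep)$ be $\ep$-quasistatic evolutions with $\tau_\ep\to0$ and $\eta_\ep\to0$, and let $p$ solve \eqref{odefop}. Then, for the whole sequence and every $t\in[0,T]$,
\begin{gather*}
\frac{P^\ep(t)-Id}\delta\to p(t)\quad\text{in }L^2(\Omega),\qquad\frac{C^\ep(t)-Id}{2\delta}\to E(t,p(t))\quad\text{in }L^1(\Omega),\\
\frac{\Sigma^\ep(t)}\delta\to\sigma(t)\quad\text{in measure}.
\end{gather*}
The deflections $\delta^{-1/2}\av{y^\ep_3(t)}$ are bounded in $W^{1,2}_0(\omega)$. For each of their weak limit points $v$, the pair $(E(t,p(t)),v)$ solves \eqref{minfop} with $p=p(t)$.
\end{teo}

\section{Convergence of quasistatic evolutions}\label{pquas}

\subsection{The case $\alpha=1$}
We begin with a static result. Part (a) bounds the oscillations of the strain, locally, by those of the plastic strain.

\begin{lem}\label{static}
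Let $t_\ep\to t$ and $P^\ep\in L^\infty(\Omega;K)$. Let $y^\ep$ minimize $\cE_\ep(t_\ep,\cdot,P^\ep)$ over $\cA_\ep(t_\ep)$ up to an error $\eta_\ep\to0$. Then $\int_\Omega e(\nep y^\ep)\le c$. Pass to any subsequence such that
$$y^\ep\deb y\ \text{ in }W^{1,2q}(\Omega),\qquad\av{C^\ep}\deb C\ \text{ in }L^q(\omega),\qquad\av{e(\nep y^\ep)}\,dx'\overset*\deb\mu\ \text{ as measures on }\overline\omega.$$
Then $(y,C)\in\cA(t)$, and the following holds for every measurable $P:\omega\to K$.
\begin{itemize}
\item[(a)] For every open disc $B\subset\subset\omega$ with $\mu(\partial B)=0$,
$$\limsup_{\ep\to0}\int_{B\times I}\rho(C^\ep,C)\le c\limsup_{\ep\to0}\int_{B\times I}(1+|C|)^q|P^\ep-P|^2.$$
\item[(b)] If $P^\ep\to P$ in $L^2(\Omega)$, then $(y,C)$ minimizes $\cE(t,\cdot,\cdot,P)$ over $\cA(t)$. Moreover, the energies converge and $C^\ep\to C$ in $L^q(\Omega)$.
\end{itemize}
\end{lem}

\begin{proof}
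For small $\ep$, the map $y_0^\ep=\phi(t_\ep)+\ep x_3b(t_\ep)$ belongs to $\cA_\ep(t_\ep)$, and $e(\nep y^\ep_0)$ is uniformly bounded. The bound on $y^\ep$ follows from \eqref{growth} and Poincar\'e's inequality. The limit $y$ is independent of $x_3$ and equals $\phi(t)$ on $\gamma_d$. For $\xi\in\R^2$ we have $(C^\ep)'\xi\cdot\xi=|\nabla'y^\ep\xi|^2$, so convexity gives $C'\ge(\nabla'y)^T\nabla'y$. By convexity again, for every open $A\subset\omega$,
$$\int_A\Theta(C)\le\liminf_{\ep\to0}\int_{A\times I}\Theta(C^\ep)<+\infty.$$
Thus $(y,C)\in\cA(t)$.

The field $D\Phi_P(C)$ belongs to $L^{q/(q-1)}(\omega)$, and therefore $\int_{A\times I}D\Phi_P(C):(C^\ep-C)\to0$. We apply \eqref{convex} with the plastic strain $P^\ep$, and \eqref{mixed} with $\lambda=c_0/2$. This yields
\begin{equation}\label{lower}
\int_{A\times I}\big(\Psi(C^\ep,P^\ep)-\Psi(C,P^\ep)\big)\ge\frac{c_0}2\int_{A\times I}\rho(C^\ep,C)-c\int_{A\times I}(1+|C|)^q|P^\ep-P|^2-o(1).
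\end{equation}

(a) Apply Proposition~\ref{replace} to $y^\ep$, with $Z=\overline\omega\setminus B$ and $(\hat y,\hat C)=(y,C)$. Condition \eqref{noconc} holds because $\mu(\partial B)=0$. The maps $\hat y^\ep$ belong to $\cA_\ep(t_\ep)$ and agree with $y^\ep$ outside $B\times I$. Also, $\hat y^\ep-y^\ep\to0$ in $L^2$. By minimality and \eqref{limsup}, the left-hand side of \eqref{lower} with $A=B$ is at most $o(1)$. This proves (a).

(b) Given $(\hat y,\hat C)\in\cA(t)$, apply Proposition~\ref{replace} to $y^\ep_0$ with $Z=\gamma_d$. By minimality and dominated convergence,
$$\limsup_{\ep\to0}\cE_\ep(t_\ep,y^\ep,P^\ep)\le\cE(t,\hat y,\hat C,P).$$
On the other hand, \eqref{lower} with $A=\omega$ gives
$$\cE_\ep(t_\ep,y^\ep,P^\ep)\ge\cE(t,y,C,P)+\frac{c_0}2\int_\Omega\rho(C^\ep,C)-o(1).$$
Hence $(y,C)$ is a minimizer. Choosing $(\hat y,\hat C)=(y,C)$, we find that the energies converge and that $\int_\Omega\rho(C^\ep,C)\to0$. The latter implies convergence in $L^q$: directly if $q\ge2$, and by H\"older's inequality if $q<2$.
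\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
There are five steps. Steps 1--3 show that the plastic strain does not develop oscillations.

\emph{Step 1: The variance of the plastic strain.}
For every $t$, let $\dot P^\ep(t)$ denote the right-hand side of (qs2). By \eqref{Pbound},
\begin{equation}\label{delay}
\|\tilde P^\ep(t)-P^\ep(t)\|_{L^\infty}+\|\dot P^\ep(t)-G(C^\ep(t),\tilde P^\ep(t))\|_{L^\infty}\le c\tau_\ep.
\end{equation}
Let $\mathcal Q=(0,T)\times\omega$. Along a subsequence, $\av{\dot P^\ep}$ converges weakly$^*$ in $L^\infty(\mathcal Q)$. Hence there is $\bar P$, Lipschitz in time, with $\av{P^\ep(t)}\overset*\deb\bar P(t)$ for every $t$. Along a further subsequence,
$$g^\ep:=2\av{(P^\ep-\bar P):\dot P^\ep}\overset*\deb g\qquad\text{in }L^\infty(\mathcal Q).$$
We have $\partial_t\av{|P^\ep-\bar P|^2}=g^\ep-2\av{P^\ep-\bar P}:\partial_t\bar P$, and the last term tends to zero weakly$^*$. By \eqref{init}, for every $t$,
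\begin{equation}\label{variance}
\av{|P^\ep(t)-\bar P(t)|^2}\overset*\deb\nu(t):=\int_0^tg\,ds\qquad\text{in }L^\infty(\omega).
\end{equation}

\emph{Step 2: An estimate at fixed time.}
Let $h^\ep=\av{(1+|C^\ep|)^q}$. We claim that there is a constant $\Lambda$ such that, for every $t$ and every $\psi\in L^\infty(\omega)$ with $\psi\ge0$,
\begin{equation}\label{claim}
\limsup_{\ep\to0}\int_\omega\psi\,\big(g^\ep(t)-\Lambda h^\ep(t)\nu(t)\big)\,dx'\le0.
\end{equation}
We omit $t$ from the notation. Choose a subsequence that attains the limit superior, along which $g^\ep\overset*\deb g_*$ in $L^\infty(\omega)$ and the convergences of Lemma~\ref{static} hold. The lemma is applied with the times $s_\ep(t)$ and the plastic strains $\tilde P^\ep$.

The weak limit $\bar P$ need not be invertible. We therefore let $P(x')$ be a measurable choice of a point of $K$ nearest to $\bar P(x')$. Since $\tilde P^\ep$ takes values in $K$,
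$$|\tilde P^\ep-P|\le r^\ep:=2|\tilde P^\ep-\bar P|\le2\operatorname{diam}K,\qquad\av{(r^\ep)^2}\overset*\deb4\nu.$$
By \eqref{delay},
$$g^\ep=2\big\langle(\tilde P^\ep-\bar P):\big(G(C^\ep,\tilde P^\ep)-G(C,P)\big)\big\rangle+2\av{\tilde P^\ep-\bar P}:G(C,P)+O(\tau_\ep).$$
The second term tends to zero weakly$^*$. By \eqref{flowest}, the first is at most $c\av{\rho(C^\ep,C)+(1+|C|)^q(r^\ep)^2}$. Lemma~\ref{static}(a) then gives
$$\int_Bg_*\le\Lambda\int_B(1+|C|)^q\nu$$
for every disc $B\subset\subset\omega$ with $\mu(\partial B)=0$. The constant $\Lambda$ does not depend on $t$, $B$, or the subsequence. For each centre, only countably many radii are excluded. By Lebesgue's differentiation theorem, $g_*\le\Lambda(1+|C|)^q\nu$ a.e. in $\omega$. Finally, convexity gives $\int\psi\nu(1+|C|)^q\le\liminf_\ep\int\psi\nu h^\ep$, and \eqref{claim} follows.

\emph{Step 3: Strong convergence of the plastic strain.}
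The sequence $h^\ep$ is bounded in $L^1(\mathcal Q)$. We use Chacon's biting lemma \cite{BM}. It provides a subsequence, a function $h\in L^1(\mathcal Q)$, and decreasing measurable sets $N_k$ with $|N_k|\to0$, such that $h^\ep\deb h$ in $L^1(\mathcal Q\setminus N_k)$ for every $k$.

Let $N\subset\mathcal Q\setminus N_k$ be measurable, and use \eqref{claim} with $\psi=1_N(t,\cdot)$. The integrals in \eqref{claim} are bounded from above uniformly in $t$ and $\ep$. Fatou's lemma therefore yields
$$\int_N(g-\Lambda h\nu)=\lim_{\ep\to0}\int_N(g^\ep-\Lambda h^\ep\nu)\le0.$$
Since $N$ and $k$ are arbitrary,
$$\partial_t\nu\le\Lambda h\nu\qquad\text{a.e. in }\mathcal Q.$$
For a.e. $x'$, the function $h(\cdot,x')$ is integrable, while $\nu(\cdot,x')$ is Lipschitz, nonnegative, and zero at $t=0$. Gronwall's lemma gives $\nu=0$. By \eqref{variance}, $P^\ep(t)\to\bar P(t)$ in $L^2(\Omega)$ for every $t$. The convergence is uniform in $t$ by \eqref{Pbound}. From now on we write $P$ for $\bar P$, which takes values in $K$.

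\emph{Step 4: Identification of the limit.}
Let $t_\ep\to t$. Then $s_\ep(t_\ep)\to t$ and $\tilde P^\ep(t_\ep)\to P(t)$ in $L^2$. By Lemma~\ref{static}(b), every subsequence of $(y^\ep(t_\ep),C^\ep(t_\ep))$ has a further subsequence that converges to a minimizer of $\cE(t,\cdot,\cdot,P(t))$. The convergence is weak in the first component and strong in the second, and the energies converge.

The second component $C(t)$ of a minimizer is unique. Hence $C^\ep(t_\ep)\to C(t)$ in $L^q$ without further extraction. As this holds for every sequence $t_\ep\to t$, the map $C$ is continuous and the convergence is uniform in time. We have proved (r1). Since $G$ is bounded and continuous, (r2) follows from \eqref{delay} by dominated convergence.

\emph{Step 5: Uniqueness.}
Let $(y_i,C_i,P_i)$, $i=1,2$, be reduced evolutions, with $\|C_1\|^q_{L^\infty}\in L^1(0,T)$. Fix $t$. We test the minimality of $(y_1,C_1)$ along the segment towards $(y_2,C_2)$ and use the convexity of $\Theta$. This gives
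$$\int_\omega\big(D\Phi_{P_1}(C_1):(C_2-C_1)+\Theta(C_2)-\Theta(C_1)-f\cdot(y_2-y_1)\big)\ge0.$$
The minimality of $(y_2,C_2)$ and \eqref{convex} give
$$\int_\omega\big(c_0\rho(C_2,C_1)+D\Phi_{P_2}(C_1):(C_2-C_1)+\Theta(C_2)-\Theta(C_1)-f\cdot(y_2-y_1)\big)\le0.$$
Subtracting and using \eqref{mixed}, we obtain $\int_\omega\rho(C_2,C_1)\le c\int_\omega(1+|C_1|)^q|P_2-P_1|^2$. By \eqref{flowest},
$$\frac d{dt}\|P_2-P_1\|^2_{L^2}\le c\,(1+\|C_1\|_{L^\infty})^q\|P_2-P_1\|_{L^2}^2.$$
Hence $P_1=P_2$, and so $C_1=C_2$.
\end{proof}

\subsection{The case $1<\alpha<3$}
Here $\delta\to0$ and $\ep/\sqrt\delta\to0$. The limit energy is quadratic, so no localization is needed. On the other hand, $W$ is not convex in $C$, and large strains have to be removed by truncation. The recovery sequence below is of the type used in \cite{CMM}.

\begin{lem}\label{staticfop}
Let $t_\ep\to t$, and let $P^\ep=Id+\delta p^\ep\in SL(3)$ with $p^\ep$ bounded in $L^\infty(\Omega)$. Let $y^\ep$ minimize $\cE_\ep(t_\ep,\cdot,P^\ep)$ over $\cA_\ep(t_\ep)$ up to an error $o(\delta^2)$. Let $p\in L^\infty(\omega;\M^{3\times3})$, let $(E,v)$ solve \eqref{minfop}, and let $\sigma=\C(E-p)$. Set
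$$E^\ep:=\frac{C^\ep-Id}{2\delta},\qquad v^\ep:=\frac{\av{y^\ep_3}}{\sqrt\delta}.$$
Then $v^\ep$ is bounded in $W^{1,2}_0(\omega)$. There are characteristic functions $\chi^\ep\to1$ in measure such that $(1-\chi^\ep)E^\ep\to0$ in $L^1$ and
\begin{equation}\label{estfop}
\limsup_{\ep\to0}\Big(\|\chi^\ep E^\ep-E\|_{L^2}+\big\|\min\{1,|\delta^{-1}\Sigma^\ep-\sigma|\}\big\|_{L^2}\Big)\le c\limsup_{\ep\to0}\|p^\ep-p\|_{L^2}.
\end{equation}
If $p^\ep\to p$ in $L^2$, then $(E,v^*)$ solves \eqref{minfop} for every weak limit point $v^*$ of $v^\ep$.
\end{lem}

\begin{proof}
We use the following consequence of (H5). Let $\det F>0$ and $F^TF=Id+2\delta H$, and set $F_{el}=F(P^\ep)^{-1}$. Then
\begin{equation}\label{taylor}
\begin{aligned}
\delta^{-2}W(F_{el})&=Q(H-p^\ep)+o(1)(1+|H|^2),\\
\delta^{-1}F_{el}^TDW(F_{el})&=\C(H-p^\ep)+o(1)(1+|H|),
\end{aligned}
\end{equation}
uniformly for $\delta|H|\le c\sqrt\delta$. Indeed, $(F_{el}^TF_{el})^{1/2}=Id+\delta(H-\sym p^\ep)+O(\delta^2(1+|H|^2))$.

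\emph{Step 1: Upper bound.} We claim that
\begin{equation}\label{upperfop}
\delta^{-2}\inf_{\cA_\ep(t_\ep)}\cE_\ep(t_\ep,\cdot,P^\ep)\le\int_\Omega Q(E-p^\ep)-\int_\omega f(t)v+o(1).
\end{equation}
The right-hand side is continuous in $(E,v)\in L^2\times L^2$, uniformly in $\ep$. It is therefore enough to prove \eqref{upperfop} for the pairs in a dense subset of $\cB(t)$.

Start from a pair satisfying \eqref{cone}. We approximate $v$ in $W^{1,4}$ by functions in $C_c^\infty(\omega)$. We approximate the nonnegative difference in \eqref{cone}, in $L^2$, by finite sums $\frac12\sum_ja_j^2\xi_j\otimes\xi_j$ with $a_j\in C_c^\infty(\omega)$ and $\xi_j\in\R^2$. Let $\mathsf s$ be a periodic Lipschitz function with $|\mathsf s'|=1$ a.e. For smooth $v$, put
$$v_k:=v+\tfrac1ka\,\mathsf s(k\,\xi\cdot x'),\qquad u_k:=u-\tfrac1ka\,\mathsf s(k\,\xi\cdot x')\nabla'v.$$
Then
$$\sym\nabla'u_k+\tfrac12\nabla'v_k\otimes\nabla'v_k=\sym\nabla'u+\tfrac12\nabla'v\otimes\nabla'v+\tfrac12a^2\xi\otimes\xi+O(1/k).$$
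We smooth $v_k$ again and repeat this step for each term of the sum. Thus we may assume that $v\in C_c^\infty(\omega)$ and that equality holds in \eqref{cone}. The third row and column of $E$ are unconstrained. We may therefore also assume that, for some $\ell\in C_c^\infty(\omega;\R^3)$,
$$E=\sym\left(\begin{array}{c}\nabla'u\\0\end{array}\bigg|\ \ell\right)+\frac12\begin{pmatrix}\nabla'v\otimes\nabla'v&0\\0&|\nabla'v|^2\end{pmatrix}.$$
With $u^\ep=u-u^0(t)+u^0(t_\ep)$, the deformation
$$\hat y^\ep:=\big(x'+\delta u^\ep-\sqrt\delta\,\ep x_3\nabla'v,\ \ep x_3+\sqrt\delta\,v\big)+\delta\ep x_3\ell$$
belongs to $\cA_\ep(t_\ep)$. Since $\ep\sqrt\delta=o(\delta)$, we have $(\nep\hat y^\ep)^T\nep\hat y^\ep=Id+2\delta E+o(\delta)$ uniformly. Now \eqref{upperfop} follows from \eqref{taylor}.

\emph{Step 2: A priori bounds.} Let $d^\ep=\dist(\nep y^\ep,SO(3))$. Then
$$(d^\ep)^2\le c\big(W(\nep y^\ep(P^\ep)^{-1})+\delta^2\big),\qquad|E^\ep|\le c\,\frac{d^\ep+(d^\ep)^2}\delta.$$
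Every map $Y=(x'+\delta u,\sqrt\delta\,v)$ on $\omega$ satisfies
\begin{equation}\label{exact}
\frac{(\nabla'Y)^T\nabla'Y-Id}{2\delta}\ge\sym\nabla'u+\tfrac12\nabla'v\otimes\nabla'v.
\end{equation}
For $Y^\ep=\av{y^\ep}$, the left-hand side is at most $\av{E^\ep}'$ by Jensen's inequality. As in \eqref{vbound}, we get $\|\nabla'v^\ep\|^2_{L^2}\le c(1+\|E^\ep\|_{L^1})$. By \eqref{upperfop}, $\|d^\ep/\delta\|^2_{L^2}\le c(1+\|v^\ep\|_{L^2})$. Together these inequalities give
$$\|d^\ep\|_{L^2}\le c\delta,\qquad\|v^\ep\|_{W^{1,2}}\le c.$$
Let $\chi^\ep$ be the characteristic function of $\{d^\ep\le\sqrt\delta\}$. Then $|\{\chi^\ep=0\}|\le c\delta$, the sequence $\chi^\ep E^\ep$ is bounded in $L^2$, and $(1-\chi^\ep)E^\ep\to0$ in $L^1$. It suffices to prove the remaining assertions along subsequences for which $\av{\chi^\ep E^\ep}\deb E^*$ in $L^2$ and $v^\ep\deb v^*$ in $W^{1,2}$.

\emph{Step 3: The limit belongs to $\cB(t)$.} We use the Lipschitz truncation with zero boundary values, see \cite[Appendix]{FJM} and \cite{DMS}. For $w\in W^{1,2}_0(\omega;\R^3)$ and $\lambda>0$, it gives a Lipschitz map $w_\lambda$ vanishing on $\partial\omega$, with
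$$|\nabla'w_\lambda|\le c\lambda,\qquad|\{w_\lambda\ne w\}|\le c\lambda^{-2}\int_{\{|\nabla'w|>\lambda\}}|\nabla'w|^2.$$
Take $w=Y^\ep-(x'+\delta u^0(t_\ep),0)$, which satisfies $|\nabla'w|\le c+\av{d^\ep}$, and fix a large $\lambda$. We obtain uniformly Lipschitz maps $Z^\ep$ with the boundary values of $Y^\ep$. The set $N^\ep=\{Z^\ep\ne Y^\ep\}$ has measure at most $c\delta^2$. It follows that $\|Z^\ep-Y^\ep\|_{W^{1,2}}\le c\delta$.

Let $r^\ep\ge0$ be the smallest function such that
$$\frac{(\nabla'Z^\ep)^T\nabla'Z^\ep-Id}{2\delta}\le\av{\chi^\ep E^\ep}'+r^\ep Id.$$
Then $r^\ep\le c/\delta$ everywhere, and $r^\ep\le\av{(1-\chi^\ep)|E^\ep|}$ a.e. outside $N^\ep$. Hence $r^\ep\to0$ in $L^1$. Outside $N^\ep$, the two bounds also give
$$r^\ep\le\frac c\delta\big(\av{d^\ep}+\min\{1,\av{(d^\ep)^2}\}\big)\le\frac c\delta\av{(d^\ep)^2}^{1/2}.$$
Thus $r^\ep$ is bounded in $L^2$, and $r^\ep\deb0$ in $L^2$. By \eqref{exact}, the pair $(\av{\chi^\ep E^\ep}+r^\ep Id,\,Z^\ep_3/\sqrt\delta)$ belongs to $\cB(t_\ep)$. It converges weakly to $(E^*,v^*)$. Since $\cB(t)$ is closed and convex, and $\cB(t_\ep)$ is a small translate of it, $(E^*,v^*)\in\cB(t)$.

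\emph{Step 4: Conclusion.} By $W\ge0$, \eqref{taylor}, and \eqref{upperfop},
$$\int_\Omega Q(\chi^\ep E^\ep-p^\ep)-\int_\omega f(t)v^\ep\le\int_\Omega Q(E-p^\ep)-\int_\omega f(t)v+o(1).$$
With $X^\ep=\chi^\ep E^\ep-E$, this reads
$$\int_\Omega Q(X^\ep)+\Big(\int_\omega\sigma:(E^*-E)-\int_\omega f(t)(v^*-v)\Big)\le\int_\Omega\C(p^\ep-p):X^\ep+o(1).$$
The term in brackets is nonnegative by \eqref{VI} and Step 3. Hence $\limsup\|X^\ep\|_{L^2}\le c\limsup\|p^\ep-p\|_{L^2}$. The estimate for the stress then follows from \eqref{taylor}. If $p^\ep\to p$, then $E^*=E$ and the term in brackets vanishes. Therefore $(E,v^*)$ solves \eqref{minfop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{foppl}]
Let $p^\ep=(P^\ep-Id)/\delta$ and $m(t)=\limsup_\ep\|p^\ep(t)-p(t)\|_{L^2(\Omega)}$. By \eqref{Pbound}, the function $m$ is bounded and $\|\tilde P^\ep-P^\ep\|_{L^\infty}\le c\delta\tau_\ep$. Since $V$ is bounded and Lipschitz,
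$$|\dot p^\ep-\dot p|\le c\big(\min\{1,|\delta^{-1}\Sigma^\ep-\sigma|\}+|p^\ep-p|+\tau_\ep+\delta\big).$$
We integrate in time and use \eqref{init}, Fatou's lemma, and \eqref{estfop}. This gives $m(t)\le c\int_0^tm$, and hence $m=0$. The other assertions follow from Lemma~\ref{staticfop}.
\end{proof}

\section{Convergence of time-discrete evolutions}\label{appr}

Exact three-dimensional solutions are not known to exist in this generality. The following scheme, however, is always well defined for small $\ep$.

Fix $\eta_\ep>0$ and a partition $0=t_0<\dots<t_N=T$ with steps at most $\tau_\ep$. Start from $P_0=P^\ep_0$. Given $P_i$, the infimum of $\cE_\ep(t_i,\cdot,P_i)$ over $\cA_\ep(t_i)$ is finite. Choose $y_i$ that attains it up to $\delta^2\eta_\ep$, and let $\Sigma_i$ be the Mandel stress of $\nep y_iP_i^{-1}$. For $t\in[t_i,t_{i+1})$ set
$$s_\ep(t):=t_i,\qquad y^\ep(t):=y_i,\qquad P^\ep(t):=\exp\big((t-t_i)V_\ep(\dev\Sigma_i,P_i)\big)P_i.$$
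Let $P_{i+1}$ be the value of the last expression at $t_{i+1}$. The last interval is taken closed. The result is an $\ep$-quasistatic evolution in the sense of Definition~\ref{defevol}, and we obtain the following.

\begin{cor}
If $\tau_\ep\to0$ and $\eta_\ep\to0$, at any rates, the time-discrete evolutions converge as stated in Theorems~\ref{main} and~\ref{foppl}. In particular, under {\rm(H1)--(H4)}, the membrane problem {\rm(r1)--(r2)} has a solution on $[0,T]$ for every initial plastic strain in $L^\infty(\omega;SL(3))$ and all data $\phi$, $b$, $f$ as in Section~\ref{prel}.
\end{cor}

\end{document}
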